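\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mV}{\mathrm{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Fredholm threshold\\[6pt]
for vanishing or sign-changing impedances}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract:} We study the equation $-\Delta u+u=f$ in a planar domain, with the condition $\partial_\nu u=-\partial_x(g\partial_xu)$ on a straight piece of the boundary. The impedance $g$ equals $x^\alpha$ for $x>0$, and either $0$ or $-|x|^\alpha$ for $x<0$. Bourgeois and Chesnel proved that the corresponding operators are Fredholm of index zero if $\alpha\in[0,1)$ and are not Fredholm if $\alpha=1$. We give a short elementary proof which treats the two impedances together. The first statement is obtained with one explicit test function. The second follows from one integration by parts involving a harmonic conjugate. No Dirichlet-to-Neumann map, fractional Sobolev space, compact embedding theorem or density result in weighted spaces is needed. With a few more lines, the argument shows that the Fredholm property also fails for every $\alpha>1$, a case that these authors left open.

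\section{Introduction}

A generalized impedance boundary condition replaces a fine structure located near a boundary, such as a coating, an absorbing skin or an acoustic liner, by a differential operator acting along that boundary (see for instance \cite{HJN,LM}). When the fine structure is a small deformation of the boundary, the coefficient of this operator is the profile of the deformation. It may therefore vanish or change sign. This led Bourgeois and Chesnel \cite{BC} to the following model.

Let $\Om\subset\R^2$ be a bounded Lipschitz domain whose boundary contains $\Gamma:=(-1,1)\times\{0\}$, and let $\nu$ be its outward unit normal. Given $f\in\mL^2(\Om)$, one looks for $u$ such that
\begin{equation}\label{strong}
\begin{array}{|rcll}
-\Delta u+u&=&f&\mbox{in }\Om\\[2pt]
\partial_\nu u&=&0&\mbox{on }\partial\Om\setminus\overline{\Gamma}\\[2pt]
\partial_\nu u&=&-\partial_x(g\,\partial_xu)&\mbox{on }\Gamma,
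\end{array}
\end{equation}
where $g(x)=x^\alpha$ for $x>0$, with $\alpha\ge0$, while $g(x)=0$ or $g(x)=-|x|^\alpha$ for $x<0$. Where $g$ is positive, the boundary energy and the volume energy have opposite signs, so coercivity is lost. The main result of \cite{BC} is that the problem is nevertheless Fredholm of index zero for $\alpha\in[0,1)$, and that it is not Fredholm for $\alpha=1$.

The only earlier proof that we know of is the original one. For $\alpha<1$, following \cite{BDHV,CCH}, it reduces the problem to the boundary by means of a Dirichlet-to-Neumann map. This reduction rests on a weighted Poincar\'e inequality and a density result. The conclusion then comes from the compact embedding of a weighted space into $\mH^{1/2}(0,1)$, which has to be established, and from an additional argument when $g$ changes sign \cite[Sections 3, 4 and 6.1]{BC}. For $\alpha=1$, an oscillating singularity is regularized by a factor $r^{1/n}$, and the residual is split into three terms which are estimated separately. Two further density lemmas justify this computation \cite[Section 5]{BC}.

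The proof below needs none of these intermediate results. It relies on two observations.
\begin{itemize}
\item For $\alpha<1$, one can reverse the sign of the bad boundary term by modifying the test function inside a thin sector. The cost in the volume has a radial part, which is small because the sector is thin, and an angular part, which disappears by dominated convergence.
\item For $\alpha\ge1$, the boundary condition can be integrated once with the help of a harmonic conjugate. The residual of a truncated singular solution is then controlled by the energy of the cut-off function alone.
\end{itemize}
The second observation does not require separation of variables. For this reason it also covers $\alpha>1$, where the loss of the Fredholm property was conjectured in \cite[Section 9]{BC}.

Several ingredients are borrowed. Test functions of the form ``$u$ minus twice a lifting'' come from the T-coercivity method \cite{BCZ,BCC}, which \cite{BC} applies to a reduced 1D problem. The bound (\ref{CS}), the use of radial extensions, the singular functions for $\alpha=1$ and the idea of turning them into Weyl sequences are all in \cite{BC}. Truncation of such singularities to annuli is used in \cite{BZ} for transmission problems, where the residual is handled with a Poincar\'e inequality. Finally, estimating a residual by subtracting a divergence-free field goes back to Prager and Synge \cite{PS}, and writing a boundary condition as a differential equation for a holomorphic function is classical in the theory of water waves \cite{Lewy}.

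Section \ref{SecMain} contains the definitions and the statements. The case $\alpha\in[0,1)$ is treated in Section \ref{SecPos} and the case $\alpha\ge1$ in Section \ref{SecNeg}. We end with some comments in Section \ref{SecEnd}.

\section{Main results}\label{SecMain}

\subsection{Definition of the problems}

We write $z=x+iy=re^{i\theta}$ with $\theta\in(-\pi,\pi]$, and we call $O$ the origin. Changing $y$ into $-y$ if necessary, we can fix $\delta\in(0,1)$ and $R>1$ such that
\[
\Om\cap\{r<\delta\}=\{r<\delta,\ y>0\}\qquad\mbox{and}\qquad\Om\subset\{r<R\}.
\]
Set $\Gamma_-:=(-1,0)\times\{0\}$ and $\Gamma_+:=(0,1)\times\{0\}$. The impedance is carried by the set
\[
\Sigma:=\Gamma_+\quad\mbox{(vanishing case)}\qquad\mbox{or}\qquad
\Sigma:=\Gamma_-\cup\Gamma_+\quad\mbox{(sign-changing case)}.
\]
In both cases, $g(x):=\mathrm{sign}(x)|x|^\alpha$ on $\Sigma$ and $g:=0$ on $\Gamma\setminus\Sigma$. We work in the space of complex valued functions
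\[
\mV:=\{v\in\mH^1(\Om)\,|\,|g|^{1/2}\partial_xv\in\mL^2(\Sigma)\},\qquad
\|v\|^2:=\|v\|^2_{\mH^1(\Om)}+\int_\Sigma|g|\,|\partial_xv|^2\,dx.
\]
On $\Sigma$, $\partial_xv$ is the derivative of the trace in $\mathcal{D}'(\Sigma)$. The map $v\mapsto|g|^{1/2}\partial_xv$ is continuous from $\mH^1(\Om)$ to $\mathcal{D}'(\Sigma)$, so $\mV$ is a Hilbert space. We define a bounded selfadjoint operator $A:\mV\to\mV$ by
\begin{equation}\label{defA}
(Au,v)_\mV=\int_\Om\nabla u\cdot\nabla\overline{v}+u\overline{v}\,dxdy-\int_\Sigma g\,\partial_xu\,\partial_x\overline{v}\,dx,\qquad\forall u,v\in\mV.
\end{equation}
The weak form of (\ref{strong}) reads
\begin{equation}\label{weak}
\mbox{Find }u\in\mV\mbox{ such that }\ (Au,v)_\mV=\int_\Om f\overline{v}\,dxdy\ \mbox{ for all }v\in\mV.
\end{equation}

\begin{remark}
In the vanishing case, $A$ is the operator $A$ of \cite{BC} with $s=-1$, acting in the space denoted there by $\mV_\alpha(\Om)$. In the sign-changing case, it is the operator $B$ of \cite{BC}, acting in $\mathrm{W}_\alpha(\Om)$, after the reflection $x\mapsto-x$. This reflection preserves the assumptions on $\Om$.
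\end{remark}

\subsection{Statement of the results}

The two theorems hold in the vanishing case and in the sign-changing case.

\begin{theorem}\label{ThPos}
If $\alpha\in[0,1)$, then $A$ is Fredholm of index zero. In particular, (\ref{weak}) is uniquely solvable as soon as $A$ is injective.
\end{theorem}

\begin{theorem}\label{ThNeg}
If $\alpha\ge1$, then $A$ is not a Fredholm operator.
\end{theorem}

Theorem \ref{ThPos} is \cite[Theorems 2.5 and 2.8]{BC}, and Theorem \ref{ThNeg} with $\alpha=1$ is \cite[Theorems 2.6 and 2.9]{BC}. To our knowledge, the case $\alpha>1$ is new.

Both proofs use Weyl's classical criterion, which we recall with its proof. We call $(u_n)\subset\mV$ a \emph{Weyl sequence} if $\|u_n\|=1$, $u_n\rightharpoonup0$ weakly in $\mV$ and $\|Au_n\|\to0$.

\begin{lemma}\label{Weyl}
If there is a Weyl sequence, then $A$ is not Fredholm. If there is none, then $A$ is Fredholm of index zero.
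\end{lemma}
\begin{proof}
If $A$ is Fredholm, the orthogonal projection $P$ onto $\ker A$ has finite rank and $\|u\|\le C\|Au\|+\|Pu\|$ for all $u\in\mV$. This rules out Weyl sequences. Now suppose that there is no Weyl sequence. Then $\ker A$ contains no infinite orthonormal sequence, so its dimension is finite. Moreover, $A$ is bounded below on $(\ker A)^\perp$. Indeed, unit vectors of $(\ker A)^\perp$ with $Au_n\to0$ would form a Weyl sequence, since their weak limit points lie in $\ker A\cap(\ker A)^\perp$. Hence the range of $A$ is closed, and it equals $(\ker A)^\perp$ by selfadjointness.
\end{proof}

\section{A positive result for $\alpha\in[0,1)$}\label{SecPos}

\begin{proof}[Proof of Theorem \ref{ThPos}]
Suppose that $(u_n)$ is a Weyl sequence. Define
\[
v_n:=\varphi_n(r)\,\eta(\theta),\qquad
\varphi_n(r):=\int_0^{\min(r,1)}\partial_xu_n(t,0)\,dt,\qquad
\eta(\theta):=\max(0,1-4|\theta|).
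\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|\varphi_n(r)|^2\le\int_0^rt^{-\alpha}\,dt\int_{\Gamma_+}x^\alpha|\partial_xu_n|^2\,dx\le\frac{r^{1-\alpha}}{1-\alpha}\,\|u_n\|^2.
\end{equation}
So for fixed $r$, $\varphi_n(r)$ is a continuous linear functional of $u_n$, and therefore $\varphi_n(r)\to0$. Since $\int\eta^2\,d\theta=1/6$ and $\int(\eta')^2\,d\theta=8$, polar coordinates give
\[
\int_{\{0<r<R\}}|\nabla v_n|^2+|v_n|^2\,dxdy=\frac16\int_{\Gamma_+}x\,|\partial_xu_n|^2\,dx+\int_0^R\Big(\frac8r+\frac r6\Big)|\varphi_n(r)|^2\,dr.
\]
The first term on the right is at most $1/6$, because $x\le x^\alpha$ on $\Gamma_+$. The second tends to zero by dominated convergence, because (\ref{CS}) bounds its integrand by $Cr^{-\alpha}$. As $v_n$ is continuous on $\R^2$ and locally $\mH^1$ away from the single point $O$, it follows that $v_n\in\mH^1(\Om)$ with
\begin{equation}\label{small}
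\|v_n\|^2_{\mH^1(\Om)}\le1/6+o(1).
\end{equation}
By construction, $\partial_xv_n=\partial_xu_n$ on $\Gamma_+$ and $v_n=0$ on $\Gamma_-$. Thus $u_n-2v_n$ is bounded in $\mV$, and $-g\,\partial_x(u_n-2v_n)=|g|\,\partial_xu_n$ on $\Sigma$. From (\ref{defA}) and (\ref{small}), we obtain
\[
|(Au_n,u_n-2v_n)_\mV|=\big|\,\|u_n\|^2-2(u_n,v_n)_{\mH^1(\Om)}\big|\ge1-\frac{2}{\sqrt6}+o(1).
\]
Since $2<\sqrt6$, this contradicts $\|Au_n\|\to0$. We conclude with Lemma \ref{Weyl}.
\end{proof}

\section{A negative result for $\alpha\ge1$}\label{SecNeg}

Let $S$ be a relatively open subset of the punctured half-disk $D:=\{0<r<\delta,\ 0\le\theta\le\pi\}$. Smooth functions on $S$ are understood to be smooth up to $S\cap\Gamma$. Those with compact support in $S$, which need not vanish on $\Gamma$, form the space $\mathscr{C}_0^\infty(S)$ and are extended by zero to $\Om$. With the notation $\nabla^\perp p:=(-\partial_yp,\partial_xp)$, consider the system
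\begin{equation}\label{system}
\begin{array}{|rcll}
\nabla w&=&\nabla^\perp p&\mbox{in }S\\[2pt]
g\,\partial_xw&=&p&\mbox{on }S\cap\Gamma.
\end{array}
\end{equation}
The first line is the Cauchy-Riemann system. It holds in particular when $w$ is holomorphic and $p=iw$. The second line is the boundary condition of (\ref{strong}) integrated once, because $\partial_\nu w=-\partial_xp$.

\begin{lemma}\label{Key}
Let $w$, $p$ be smooth bounded functions on $S$ which solve (\ref{system}). Assume that there are $\chi_n\in\mathscr{C}_0^\infty(S)$ such that
\begin{equation}\label{hyp}
\sup_n\|\chi_n\|<+\infty\qquad\mbox{and}\qquad J_n:=\int_{\Gamma_+}x^{-\alpha}|\chi_np|^2\,dx\to+\infty.
\end{equation}
Then $A$ is not Fredholm.
\end{lemma}
\begin{proof}
Let $M$ be a bound for $|w|$ and $|p|$. Set $u_n:=\chi_nw\in\mV$ and $q_n:=\chi_np$. By (\ref{system}),
\begin{equation}\label{Leibniz}
\nabla u_n=\nabla^\perp q_n+w\nabla\chi_n-p\nabla^\perp\chi_n\quad\mbox{in }\Om,\qquad
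g\,\partial_xu_n=q_n+gw\,\partial_x\chi_n\quad\mbox{on }\Sigma.
\end{equation}
The field $\nabla^\perp q_n$ is smooth and divergence free. It vanishes near $\partial\Om\setminus\Gamma$, and its normal component on $\Gamma$ is $-\partial_xq_n$. Besides, $q_n|_\Gamma=\chi_ng\,\partial_xw$ belongs to $\mathscr{C}_0^\infty(\Sigma)$. So for every $v\in\mV$, Green's formula and the definition of $\partial_xv$ in $\mathcal{D}'(\Sigma)$ yield
\[
\int_\Om\nabla^\perp q_n\cdot\nabla\overline{v}\,dxdy=-\int_\Sigma\partial_xq_n\,\overline{v}\,dx=\int_\Sigma q_n\,\partial_x\overline{v}\,dx.
\]
When we insert (\ref{Leibniz}) into (\ref{defA}), the two terms containing $q_n$ therefore cancel, and
\[
(Au_n,v)_\mV=\int_\Om(w\nabla\chi_n-p\nabla^\perp\chi_n)\cdot\nabla\overline{v}+w\chi_n\overline{v}\,dxdy-\int_\Sigma gw\,\partial_x\chi_n\,\partial_x\overline{v}\,dx.
\]
The Cauchy-Schwarz inequality gives $\|Au_n\|\le2M\|\chi_n\|$, so $(Au_n)$ is bounded. On the other hand, the second identity in (\ref{Leibniz}) shows that
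\[
\|u_n\|\ge\|x^{\alpha/2}\partial_xu_n\|_{\mL^2(\Gamma_+)}\ge J_n^{1/2}-M\|\chi_n\|\to+\infty.
\]
Finally, $\|u_n\|_{\mL^2(\Om)}\le M\|\chi_n\|$. Hence the unit vectors $u_n/\|u_n\|$ tend to zero in $\mL^2(\Om)$, and so weakly in $\mV$. They form a Weyl sequence, and Lemma \ref{Weyl} applies.
\end{proof}

It remains to exhibit $w$, $p$ and $\chi_n$. Fix $\zeta\in\mathscr{C}^\infty(\R)$ with $\zeta(t)=1$ for $t\le1/2$ and $\zeta(t)=0$ for $t\ge1$. For a fixed $c\ge0$, set $\zeta_{n,c}(z):=\zeta(|nz-c|)$. The gradient of this function is $O(n)$, and its support lies in a disk of radius $1/n$ where $|g|=O(n^{-\alpha})$. Since $\alpha\ge1$, we get
\begin{equation}\label{cutoff}
\|\zeta_{n,c}\|^2=O(1+n^{1-\alpha})=O(1)\qquad\mbox{as }n\to+\infty.
\end{equation}

\subsection{Proof of Theorem \ref{ThNeg} -- case $\alpha=1$}

We take $S=D$. In the sign-changing case, $g(x)=x$, and we set
\[
w:=z^i=r^ie^{-\theta},\qquad p:=iw.
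\]
Then (\ref{system}) holds, because $w$ is holomorphic and $zw'(z)=iw$.

In the vanishing case, choose $\tau>0$ such that $\tanh(\pi\tau)=\tau$. This is possible since $\tanh(\pi\tau)-\tau$ is positive for small $\tau>0$ and negative for $\tau=1$. We set
\[
w:=r^{i\tau}\cosh(\tau(\pi-\theta)),\qquad p:=i\,r^{i\tau}\sinh(\tau(\pi-\theta)).
\]
We have $r\partial_rw=-\partial_\theta p$ and $\partial_\theta w=r\partial_rp$, which is the first line of (\ref{system}) in polar coordinates. The second line reads $0=0$ on $\Gamma_-$ and reduces to $\tau\cosh(\pi\tau)=\sinh(\pi\tau)$ on $\Gamma_+$.

In both cases, $w$ and $p$ are bounded, and $|p|$ equals a constant $p_0>0$ on $\Gamma_+$. Fix an integer $m>1/\delta$ and, for $n>2m$, set $\chi_n:=\zeta_{m,0}-\zeta_{n,0}\in\mathscr{C}_0^\infty(D)$. This sequence is bounded in $\mV$ by (\ref{cutoff}). Since $\chi_n=1$ for $1/n\le r\le1/(2m)$, we have $J_n\ge p_0^2\ln(n/(2m))\to+\infty$. Lemma \ref{Key} gives the result.\qed

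\medskip
At this point, the four theorems of \cite{BC} quoted in Section \ref{SecMain} are proved.

\subsection{Proof of Theorem \ref{ThNeg} -- case $\alpha>1$}

We take the sector $S:=D\cap\{\theta<\pi/\alpha\}$, which does not meet $\Gamma_-$, and
\[
w:=\exp\Big(\frac{i\,z^{1-\alpha}}{1-\alpha}\Big),\qquad p:=iw.
\]
Then (\ref{system}) holds, because $w$ is holomorphic and $z^\alpha w'(z)=iw$. Moreover,
\[
\ln|w|=-\,r^{1-\alpha}\,\frac{\sin((\alpha-1)\theta)}{\alpha-1},
\]
so that $|w|=|p|\le1$ in $S$, with equality on $S\cap\Gamma_+$. Set $\chi_n:=\zeta_{n,\alpha}$, which is bounded in $\mV$ by (\ref{cutoff}). The disk $\{|nz-\alpha|\le1\}$ avoids $O$, and its points satisfy $|\theta|\le\arcsin(1/\alpha)\le\pi/(2\alpha)$ and $r\le(\alpha+1)/n$. Hence $\chi_n\in\mathscr{C}_0^\infty(S)$ for large $n$. Since $\chi_n=1$ on a segment of $\Gamma_+$ of length $1/n$, we have $J_n\ge(\alpha+1)^{-\alpha}n^{\alpha-1}\to+\infty$. Lemma \ref{Key} applies again.\qed

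\section{Concluding remarks}\label{SecEnd}

Theorems \ref{ThPos} and \ref{ThNeg} together say that $A$ is Fredholm if and only if $1/g=x^{-\alpha}$ is integrable on $\Gamma_+$. This function appears in both proofs. It is the dominating function in Section \ref{SecPos}, and it is the weight which makes $J_n$ diverge in (\ref{hyp}). For $\alpha>1$, the Weyl sequence is supported in small half-disks centred on $\Gamma_+$, so the condition imposed on $\Gamma_-$ plays no role. The result in this range is consistent with the lack of convergence of the finite element computations reported for $\alpha=1.5$ in \cite[Section 8]{BC}.

We have only considered the Fredholm property of the weak problem (\ref{weak}). For its relationship with the strong problem, we refer to \cite[Section 7]{BC}. Our argument does not decide whether $A$ is injective when $\alpha\in[0,1)$.

\end{document}
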